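# Unbiased and Efficient Evaluation of Scale-Invariance by Means of Matched Estimation of Diffusion Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an estimator of the scaling exponent that has no bias and, for fractional Brownian motion, is asymptotically as precise as maximum likelihood. Its expectation equals the exponent at every series length from a few points upward, for every self-similar process with stationary increments and a finite logarithmic moment. Polynomial trends up to a chosen degree leave it unchanged. For fractional Brownian motion its variance attains the Cramér–Rao bound asymptotically, at all Hurst exponents simultaneously. For symmetric Lévy flights it keeps the error rate $N^{-1/2}$. There we prove that no estimator with the same unbiasedness can attain the Cramér–Rao bound. The construction adds to a diffusion entropy slope corrections of mean exactly zero, taken at the scales 1, 2 and 3.

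## I. Introduction

The scaling exponent $\delta$ of heartbeat or stride intervals is used to compare subjects and physiological states. A record usually splits into short pieces, such as sleep stages, and the exponents of many pieces are averaged [1]. Averaging reduces statistical error but leaves bias untouched. An estimator of $\delta$ therefore faces two difficulties.

The first is that the distribution of the signal is unknown. For fractional Brownian motion (fBm), Gaussian likelihood methods attain the smallest possible asymptotic variance [2,3]. However, they read only correlations, and so do not measure the exponent of a Lévy flight. Diffusion entropy analysis [4] was introduced to cover both kinds of motion.

The second is the bias caused by short length and by trends. The balanced estimator of diffusion entropy (BEDE) [1,5] replaces the histogram entropy by the estimator of Bonachela et al. [6]. Zhang et al. [1] found numerically that it performs well on fBm of length 300, but that it is sensitive to trends. A later refinement [7] reports small biases, again from simulation. Jackknife corrections [8] and simulation-based calibration [9] also reduce bias without removing it exactly. One known method is exactly unbiased, namely the log estimator, which regresses mean logarithms of filtered data on the logarithm of scale [10]. It loses precision. In its simplest form, its asymptotic variance for Brownian motion is about twelve times the optimum (Sec. III B).

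Here we show that exact unbiasedness and optimal precision can be had together. We add to the log estimator corrections whose mean vanishes for every self-similar process. We prove that these corrections remove all the excess asymptotic variance for fBm, and that for Lévy flights no method can do so. To our knowledge, no estimator of the Hurst exponent was previously known to be both exactly unbiased and asymptotically efficient, even within the fBm family.

Corrections of mean zero are the classical control variates, and optimal weighting of quadratic variations appears in [11,12]. The new points are that the weights adapt to the unknown exponent without creating bias, and that three scales reach full efficiency. The proof of the latter was suggested by Erdős's characterization of the logarithm among additive functions [13]. The perturbation used for Lévy flights is a variant of the micropulses of [14].

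## II. Method and Materials

### A. Diffusion Entropy

Let $\xi_1,\dots,\xi_N$ be the series and $X(t)=\xi_1+\dots+\xi_t$. Fix an integer $r\ge2$. We assume that $X$ is the sum of a polynomial of degree less than $r$ and a process $Z$ with

$$\{Z(t+su)-Z(t)\}_{u\ge0}\overset{d}{=}\{s^\delta Z(u)\}_{u\ge0},\qquad t\ge0,\ s>0. \tag{1}$$

Thus $r=2$ allows an unknown mean in the series, $r=3$ a linear trend, and so on. Define the de-trended displacement

$$Y_s(t)=\sum_{j=0}^r(-1)^{r-j}\binom rj X(t+js).$$

Let $\mathcal S$ be the class of processes satisfying (1) and $E\big|\ln|Y_1(0)|\big|<\infty$. The polynomial drops out of $Y_s$, and (1) gives

$$\{Y_s(t+js)\}_{j\ge0}\overset{d}{=}\{s^\delta Y_1(j)\}_{j\ge0}. \tag{2}$$

The entropy of $Y_s$, when it exists, is therefore $A+\delta\ln s$.

For $r=2$, $Y_s(t)$ is the difference of two successive displacements. Up to a constant, $\ln|Y_s(t)|$ is then the nearest-neighbour estimate of diffusion entropy from an ensemble of two trajectories. Its bias does not depend on $s$, and so does not affect the slope. For any $r$ and $N\ge2r$, put

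$$\hat S(s)=\frac1{N-rs+1}\sum_{t=0}^{N-rs}\ln|Y_s(t)|,\qquad \hat\delta_0=\frac{\hat S(2)-\hat S(1)}{\ln2}. \tag{3}$$

This is the log estimator [10].

### B. Matched Estimation of Diffusion Entropy

We correct (3) by comparing windows that contain the same pattern of points at different scales. Put $n=\lfloor\sqrt N\rfloor$ and $K=\lfloor\ln N\rfloor$. The windows at scale $s$ are

$$W_s(t)=\big(Y_s(t),Y_s(t+s),\dots,Y_s(t+(n-1)s)\big),\qquad 0\le t\le T_s=N-(n-1+r)s.$$

For a function $\Psi$ on $\mathbb R^n$, let $[\Psi]_s$ be the average of $\Psi(W_s(t))$ over these $t$.

*Weights.* The weights are computed from the spectrum of fBm. We work with real, even, $2\pi$-periodic functions, with inner product $\langle f,g\rangle=\frac1{2\pi}\int_{-\pi}^\pi fg\,d\lambda$ and norm $\|\cdot\|$. For $0<H<1$ put $\beta=2H+1$ and

$$F(\lambda)=\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-\beta},\qquad \varphi\propto|1-e^{i\lambda}|^{2r}F,\qquad \langle\varphi,1\rangle=1 .$$

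For fBm, $\varphi$ is the normalized spectral density of $Y_1$, and $\rho_k(H)=\langle\varphi,\cos k\lambda\rangle$ is its autocorrelation.

The function $H\sum_{j\ne0}|\lambda+2\pi j|^{-\beta}$ is smooth and positive for $0\le H\le1$ and $|\lambda|\le\pi$, because the Hurwitz zeta function has a simple pole. Also $2r-\beta\ge1$. Hence $\varphi$ extends to $H\in[0,1]$, and it and each of its $H$-derivatives are bounded.

The sequence $Y_s$ is $Y_1$ passed through the filter $B_s(z)=(1+z+\dots+z^{s-1})^r$. Define

$$e_{s,k}=s^{-2H}|B_s(e^{i\lambda})|^2\,\varphi\,\cos(sk\lambda),$$

$$d_0=\frac{e_{2,0}-e_{1,0}}{2\ln2},\qquad d_{s,k}=(e_{s,k}-e_{1,k})-\rho_k(e_{s,0}-e_{1,0}). \tag{4}$$

The function $e_{s,k}$ is the spectral weight of the lag-$k$ autocovariance at scale $s$. For $a\in\mathbb R^{2K}$ put

$$\psi_a=d_0+\sum_{s=2,3}\sum_{k=1}^Ka_{s,k}d_{s,k}.$$

Let $a(H)$ be the solution of the ridge regression problem

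$$m_K(H)=\min_a\left(\|\psi_a\|^2+\frac{|a|^2}K\right), \tag{5}$$

and write $\psi^{(K)}=\psi_{a(H)}$.

*Corrections.* For a window $y=(y_0,\dots,y_{n-1})$ put

$$L=\frac1n\sum_{j=0}^{n-1}\ln|y_j|,\qquad V_k=\frac1n\sum_{j=0}^{n-1-k}y_jy_{j+k},\qquad R_k=\frac{V_k}{V_0},\qquad U=L-\tfrac12\ln V_0-\mu .$$

Here $\mu=E\ln|g|$ for a standard normal $g$, so $U$ is near zero for a Gaussian window. Note that $|R_k|\le1$.

Let $Q=\sum_{|k|\le r}\binom{2r}{r+k}R_{|k|}$, and let $\theta\in[0,1]$ be the logarithm to base 4 of $Q$ clipped to $[1,4]$. If $R_k=\rho_k(H)$ for all $k$, then $Q=\langle|B_2|^2,\varphi\rangle=4^H$, so $\theta=H$. Define

$$G_s(R)=\sum_{k=1}^Ka_{s,k}(\theta)\big(R_k-\rho_k(\theta)\big)+\int_0^\theta\sum_{k=1}^Ka_{s,k}(h)\rho_k'(h)\,dh, \tag{6}$$

$$\Psi_2=\mathbf 1_{\{|U|\le1\}}\left(G_2-\frac U{\ln2}\right),\qquad \Psi_3=\mathbf 1_{\{|U|\le1\}}G_3 .$$

The *matched estimator* is

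$$\hat\delta=\hat\delta_0+\big([\Psi_2]_2-[\Psi_2]_1\big)+\big([\Psi_3]_3-[\Psi_3]_1\big). \tag{7}$$

If $N$ is too small for $r\le K<n$ and $T_3\ge0$ to hold, we set $\Psi_2=\Psi_3=0$.

### C. Materials

We study precision on two families in $\mathcal S$, and use no data or simulations. Below, $C$ and $c$ are positive constants independent of $N$, and $\Lambda$ denotes any bound of the form $C(\ln N)^C$.

The first family is fBm, with $\delta=H$ and unknown amplitude $\sigma$. Put

$$\ell=\partial_H\ln F,\qquad \ell^\circ=\ell-\langle\ell,1\rangle,\qquad I(H)=\tfrac12\|\ell^\circ\|^2 .$$

Since $\ell=-2\ln|\lambda|+O(1)$, we have $0<I(H)<\infty$. The model is locally asymptotically normal, and its information per observation for $H$, with $\sigma$ unknown, tends to $I(H)$ [3]. Thus $1/(NI(H))$ is the asymptotic Cramér–Rao bound. By the local minimax theorem [15], even a biased estimator cannot have a smaller limiting mean square error uniformly near $H$.

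The correlation $\rho_k$ is a normalized $2r$-th difference of $|k|^{2H}$. Hence $\rho_k=O(|k|^{2H-4})$, and

$$\sum_k(1+|k|)|\rho_k|\le C. \tag{8}$$

We use four known facts about Gaussian variables.

- **(G1)** For two jointly Gaussian vectors, the largest correlation between square-integrable functions equals the largest correlation between linear functions [16].
- **(G2)** If $y_1,\dots,y_n$ are standard normal and jointly Gaussian, with covariance matrix at most $m$ times the identity, then $E\prod_j f(y_j)\le(Ef(y_1)^m)^{n/m}$ for $f\ge0$ [17, Theorem 1].
- **(G3)** A polynomial of degree two in Gaussian variables has $L^4$ norm at most three times its $L^2$ norm [16].
- **(G4)** Finitely many sample autocovariances of a stationary Gaussian sequence with square-integrable spectral density satisfy a joint central limit theorem [18].

The second family consists of the symmetric Lévy flights. Their increments are independent with an $\alpha$-stable density $p$, where $0<\alpha<2$ and $\delta=1/\alpha$. The standard expansions of $p$ [19] give, locally uniformly in the parameters,

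$$p(x)\asymp(1+|x|)^{-1-\alpha},\quad |p'|+|p''|\le Cp,\quad |u_\sigma|\le C,\quad u_\delta(x)=\alpha^2\ln(1+|x|)+O(1). \tag{9}$$

Here $u_\sigma$ and $u_\delta$ are the scores for amplitude and exponent. Let $u_*$ be $u_\delta$ minus its projection on $u_\sigma$ in $L^2(p)$, and put $I_\alpha=Eu_*^2$. The Cramér–Rao bound for $\delta$ is $1/(NI_\alpha)$.

## III. Results

### A. Bias and Trends

**Theorem 1.** *For every $N\ge2r$ and every process in $\mathcal S$, we have $E\hat\delta=\delta$. The value of $\hat\delta$ is unchanged if the series is multiplied by a nonzero constant, or if a polynomial of degree at most $r-2$ is added to it.*

*Proof.* By (2), $E\hat S(s)=E\hat S(1)+\delta\ln s$, so $E\hat\delta_0=\delta$. The functions $\Psi_2$ and $\Psi_3$ are bounded, and they are unchanged when $y$ is multiplied by a nonzero constant. By (2), the law of $\Psi_m(W_s(t))$ therefore depends on neither $s$ nor $t$. Both corrections in (7) have mean zero.

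An added polynomial does not change any $Y_s$. A constant factor cancels in $\hat\delta_0$, $R_k$ and $U$. ∎

BEDE does not have this property. When its bin size is a fixed fraction of the sample standard deviation, the number of bins is bounded for fixed $N$, and so is the fitted slope. It cannot then be unbiased for all Lévy flights, whose exponents are unbounded.

### B. Scaling Behaviors for Fractional Brownian Motions

**Theorem 2.** *For fBm, as $N\to\infty$,*

$$N\,E(\hat\delta-H)^2\to\frac1{I(H)},$$

*uniformly in the amplitude, in the trend, and in $H$ on compact subsets of $(0,1)$. Moreover, $\sqrt N(\hat\delta-H)$ converges in law to a centered normal variable of variance $1/I(H)$.*

The proof has three parts. Lemma 1 shows that the corrections span every direction in which variance can be removed. Lemma 2 shows that distant windows are nearly uncorrelated. We then linearize the estimator. Constants in the probabilistic bounds are uniform for $H$ in a compact set.

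By (2), $\langle e_{s,k},1\rangle=\rho_k$ for every $s$. Differentiating in $H$ gives $\langle e_{s,k}-e_{1,k},\ell\rangle=2\rho_k\ln s$. Hence

$$\langle d_0,1\rangle=0,\qquad\langle d_0,\ell\rangle=1,\qquad\langle d_{s,k},1\rangle=\langle d_{s,k},\ell\rangle=0. \tag{10}$$

**Lemma 1.** *If an even function $h\in L^2$ is orthogonal to $d_{2,k}$ and $d_{3,k}$ for all $k\ge1$, then $h$ is a linear combination of $1$ and $\ell$.*

*Proof.* For $s=2,3$ put $c_s=\langle e_{s,0}-e_{1,0},h\rangle$. Subtracting a multiple of $\ell$ from $h$, we may assume $c_2=0$. The hypothesis says that $\langle e_{s,k},h\rangle=\langle e_{1,k},h+c_s\rangle$ for all $k\ge0$.

On the left, use $|B_s|^2|1-e^{i\lambda}|^{2r}=|1-e^{is\lambda}|^{2r}$ and take $s\lambda$ as the variable of integration. Even integrable functions are determined by their cosine coefficients, so almost everywhere

$$s^{-\beta}\sum_{j=0}^{s-1}(Fh)\Big(\frac{\lambda+2\pi j}s\Big)=F(\lambda)\big(h(\lambda)+c_s\big). \tag{11}$$

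The weights $s^{-\beta}F((\lambda+2\pi j)/s)/F(\lambda)$ sum to one. For $0<\lambda\le\pi$, those with $j\ne0$ are at most $C\lambda^\beta$. Therefore

$$|h(\lambda/s)-h(\lambda)-c_s|\le C\lambda^\beta\sum_{j=0}^{s-1}\Big|h\Big(\frac{\lambda+2\pi j}s\Big)\Big| .$$

Since $\beta>1$, the right side is integrable against $d\lambda/\lambda$. In terms of $f(x)=h(\pi e^{-x})$, this means

$$f(x+\ln s)-f(x)-c_s\in L^1(0,\infty),\qquad s=2,3 .$$

The case $s=2$ shows that $f(\cdot+m\ln2)$ converges locally in $L^1$, as $m\to\infty$, to a function $f_\infty$ of period $\ln2$. The case $s=3$ gives $f_\infty(x+\ln3)-f_\infty(x)=c_3$. As $\ln3/\ln2$ is irrational, every nonconstant Fourier coefficient of $f_\infty$ vanishes.

Subtract the constant $f_\infty$ from $h$. This preserves (11), and now $\int_x^{x+1}|f|\to0$ as $x\to\infty$.

Iterating (11) with $s=2$ gives the same identity for every $s=2^m$, with $c_s=0$. Take absolute values, multiply by $|1-e^{i\lambda}|^{2r}$ and integrate:

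$$\begin{aligned}\int_{-\pi}^\pi|1-e^{i\lambda}|^{2r}F|h|\,d\lambda&\le s^{-2H}\int_{-\pi}^\pi|1-e^{is\lambda}|^{2r}F|h|\,d\lambda\\&\le C\int_0^\pi\frac{\min\{1,(s\lambda)^{2r}\}}{(s\lambda)^{2H}}|h(\lambda)|\frac{d\lambda}\lambda\\&\le C\int_0^\infty e^{-2H|x-\ln s|}|f(x)|\,dx .\end{aligned}$$

The last integral tends to zero as $m\to\infty$. Hence $h=0$. ∎

The lemma fails without the scale 3. The log-periodic function $F^{-1}\sum_j|\lambda+2\pi j|^{-\beta}\cos(2\pi\log_2|\lambda+2\pi j|)$ also solves (11) for $s=2$.

**Lemma 2.** *Let $s\le3$ and let $N$ be large. For any $\Phi$ with $E\Phi(W_s(0))^2<\infty$,*

$$\operatorname{Var}[\Phi]_s\le C\,\frac nN\,E\Phi(W_s(0))^2 .$$

*Proof.* A window uses the path on an interval of length $D=(n-1+r)s$. By self-similarity, rescale time so that this length is one, and take $\sigma=1$.

A linear function of a window has the form $A=\sum_i\nu_iZ(t_i)$, with $\sum_i\nu_i=\sum_i\nu_it_i=0$. The function $M(x)=\sum_i\nu_i(x-t_i)_+$ is then supported in the unit interval of the window. The spectral representation of fBm gives

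$$\operatorname{Var}A=c\int_{\mathbb R}|\lambda|^{4-\beta}|\hat M(\lambda)|^2d\lambda\ge c\int_{|\lambda|>1}|\hat M|^2d\lambda\ge c(2\pi-2)\|M\|_{L^2}^2 .$$

The last step uses Plancherel's identity and $|\hat M|\le\|M\|_{L^2}$.

Take two windows whose starting points differ by $d\ge2$ in these units. Integration by parts gives

$$|\operatorname{Cov}(A,\tilde A)|=\frac12\left|\iint M(x)\tilde M(y)\,\partial_x^2\partial_y^2|x-y|^{2H}dx\,dy\right|\le Cd^{2H-4}\|M\|_{L^2}\|\tilde M\|_{L^2}.$$

By (G1), the correlation of $\Phi(W_s(t))$ and $\Phi(W_s(t'))$ is thus at most $C(1+|t-t'|/D)^{2H-4}$ in absolute value. Its sum over $t'$ is at most $CD\le Cn$. Dividing by $T_s+1\ge N/2$ finishes the proof. ∎

*Proof of Theorem 2.* By Theorem 1 we may take $\operatorname{Var}Y_1=1$ and no trend. Inside each window we divide $Y_s$ by $s^H$, which does not affect $\Psi_2$ or $\Psi_3$.

*Step 1: the weights.* The Gram matrix of the $d_{s,k}$ and the vector $(\langle d_{s,k},d_0\rangle)$ have entries that are uniformly bounded for $H\in[0,1]$, together with their $H$-derivatives. The matrix inverted in (5) is the Gram matrix plus $1/K$ times the identity, so its inverse has norm at most $K$. Hence $a$, $a'$ and $a''$ are bounded by $\Lambda$ on $[0,1]$, and $|G_s|,|\Psi_s|\le\Lambda$.

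Differentiate (6) at $R=\rho(H)$. The derivative of the integral cancels the term containing $\rho_k'(\theta)$, and the term containing $a'$ vanishes. Thus $\partial G_s/\partial R_k=a_{s,k}(H)$ at this point.

Within a fixed distance of $\rho(H)$ the clipping is inactive, and the second derivatives of $G_s$ are at most $\Lambda$. Outside that distance we use the bound on $G_s$ itself. For all $R\in[-1,1]^K$ we obtain

$$\Big|G_s(R)-G_s(\rho)-\sum_ka_{s,k}(H)(R_k-\rho_k)\Big|\le\Lambda|R-\rho|^2. \tag{12}$$

*Step 2: linearization in one window.* Put $\eta=|L-\mu|+\sum_{k=0}^K|V_k-\rho_k|$. If $\eta\le1/4$, then $|U|\le1$ and

$$R_k-\rho_k=V_k-\rho_kV_0+O(\eta^2),\qquad U=(L-\mu)-\tfrac12(V_0-1)+O(\eta^2).$$

Together with (12), this gives for $m=2,3$

$$\Psi_m=G_m(\rho)+\sum_ka_{m,k}(H)(V_k-\rho_kV_0)-\mathbf 1_{\{m=2\}}\frac{L-\mu-\frac12(V_0-1)}{\ln2}+\Phi_m,\qquad|\Phi_m|\le\Lambda\eta^2. \tag{13}$$

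The bound on $\Phi_m$ also holds when $\eta>1/4$, since every other term in (13) is then at most $\Lambda\eta$.

By Wick's formula and (8), $\operatorname{Var}V_k\le C/n$ and $|EV_k-\rho_k|\le C/n$. So (G3) gives $E(V_k-\rho_k)^4\le C/n^2$.

By (8), the covariance matrix of a window is bounded by a constant multiple of the identity. Apply (G2) with $f(y)=\exp(\pm(\ln|y|-\mu)/\sqrt n)$. The variable $\ln|y|-\mu$ is centered and has exponential moments near zero, so $E\exp(\pm\sqrt n(L-\mu))\le C$ for large $n$.

It follows that $E\eta^4\le\Lambda/n^2$. Lemma 2 now yields

$$\operatorname{Var}[\Phi_m]_s\le\frac{\Lambda}{nN}\le\Lambda N^{-3/2}. \tag{14}$$

*Step 3: averaging the windows.* Let $\zeta_t$ be $\ln|Y_s(t)|$ or $Y_s(t)Y_s(t+sk)$. By (8), with (G1) in the first case and Wick's formula in the second,

$$\operatorname{Var}\sum_tw_t\zeta_t\le C\sum_tw_t^2$$

for all real weights $w_t$, uniformly in $k$.

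Up to constants, each of $\hat S(s)$, $[L]_s$ and $[V_k]_s$ is such a sum. Its weights equal $N^{-1}(1+O(K/n+n/N))$, apart from $O(n)$ boundary weights of size $O(1/N)$. Replacing them by $1/N$ for $0\le t<N$ therefore changes the centered sum by at most $\Lambda N^{-3/4}$ in $L^2$. After this replacement, the terms $L$ in (13) cancel the random part of $\hat\delta_0$.

For $\psi=\varphi\sum_mg_m\cos m\lambda$, with a finite sum over $m\ge0$, define

$$\Gamma(\psi)=\frac1{\sqrt N}\sum_{t=0}^{N-1}\sum_mg_m\big(Y_1(t)Y_1(t+m)-\rho_m\big).$$

Expanding $Y_s=B_sY_1$ shows that the centered sum $N^{-1/2}s^{-2H}\sum_{t<N}Y_s(t)Y_s(t+sk)$ equals $\Gamma(e_{s,k})$, up to boundary terms of size $O(N^{-1/2})$ in $L^2$.

Now combine (4), (7), (13) and (14). All nonrandom terms may be ignored, because $E\hat\delta=H$ exactly. We obtain

$$\big\|\sqrt N(\hat\delta-H)-\Gamma(\psi^{(K)})\big\|_{L^2}\le\Lambda N^{-1/4}. \tag{15}$$

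*Step 4: the variance.* By Wick's formula, (8) and Parseval's identity, for $k,l\ge0$,

$$\begin{aligned}\operatorname{Cov}\big(\Gamma(\varphi\cos k\lambda),\Gamma(\varphi\cos l\lambda)\big)&=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)(\rho_j\rho_{j+l-k}+\rho_{j+l}\rho_{j-k})\\&=2\langle\varphi\cos k\lambda,\varphi\cos l\lambda\rangle+O\Big(\frac{1+k}N\Big).\end{aligned} \tag{16}$$

The cosine polynomial in $\psi^{(K)}$ has degree and coefficients at most $\Lambda$, and $\|\psi^{(K)}\|\le\|d_0\|\le C$ by (5). So (15) and (16) give

$$N\,E(\hat\delta-H)^2=2\|\psi^{(K)}\|^2+O(\Lambda N^{-1/4}). \tag{17}$$

Put $\psi_*=\ell^\circ/\|\ell^\circ\|^2$, so that $2\|\psi_*\|^2=1/I(H)$. By (10), every difference $\psi_a-\psi_*$ is orthogonal to $1$ and $\ell$. Hence

$$\|\psi_a\|^2=\|\psi_*\|^2+\|\psi_a-\psi_*\|^2. \tag{18}$$

By Lemma 1, $\psi_*-d_0$ lies in the closed span of the $d_{s,k}$. Thus $m_K(H)$, which is nonincreasing in $K$, tends to $\|\psi_*\|^2$. These functions are continuous in $H$, so Dini's theorem makes the convergence uniform on compact sets. Since $\|\psi_*\|^2\le\|\psi^{(K)}\|^2\le m_K(H)$, the first assertion follows from (17).

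By (18), we also have $\psi^{(K)}\to\psi_*$. For fixed $K_0$, (G4) shows that $\Gamma(\psi^{(K_0)})$ is asymptotically normal. By (16), the variance of $\Gamma(\psi^{(K)})-\Gamma(\psi^{(K_0)})$ tends to $2\|\psi_*-\psi^{(K_0)}\|^2$. Letting $K_0\to\infty$ and using (15) proves the second assertion. ∎

The size of the gain can be computed for $H=1/2$ and $r=2$. For standard normal variables with correlation $x$, the covariance of the logarithms of their absolute values is $\frac12A(x)$, where $A(x)=\arcsin^2x$. (A series form is given in [20].) In terms of the independent increments, $Y_1$ and $Y_2$ have coefficients $(-1,1)$ and $(-1,-1,1,1)$. Summing covariances gives

$$N\operatorname{Var}\hat\delta_0\to\frac{2A(1)+4A(\frac12)+4A(\frac14)-4A(8^{-1/2})-2A(2^{-1/2})}{2\ln^22}\approx4.7 .$$

On the other hand, differentiating the correlations of the increments in $H$ and using Parseval's identity gives

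$$I(\tfrac12)=\sum_{k\ge1}\big[(k+1)\ln(k+1)-2k\ln k+(k-1)\ln(k-1)\big]^2\approx2.6 .$$

So $N\operatorname{Var}\hat\delta$ tends to about $0.385$, roughly one twelfth of the value for the log estimator.

### C. Scaling Behaviors for Lévy Flights

**Theorem 3.** *Consider a symmetric Lévy flight with $0<\alpha<2$.*

*(a) We have $E(\hat\delta-\hat\delta_0)^2\le Ce^{-c\sqrt N}$ and $E(\hat\delta-\delta)^2\le C/N$.*

*(b) There is $c_\alpha>0$ such that, for every $N$, every estimator $T$ that is unbiased throughout $\mathcal S$ satisfies*

$$\operatorname{Var}T\ge\frac{1+c_\alpha}{NI_\alpha}.$$

*Proof of (a).* The variables $Y_s(t)$ are symmetric stable, and are independent at distances of at least $rs$. Their logarithms have finite variance, so $\operatorname{Var}\hat\delta_0\le C/N$.

By (2), it suffices to consider a window at scale 1. Put $m=E\ln|y_0|$. The event $|U|\le1$ implies that $L>m+1$ or $\ln V_0\le2(m+2-\mu)$. Split the window into $r$ subsequences of independent terms.

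The first event has probability at most $Ce^{-cn}$ by Chernoff's bound. Since $Ey_0^2=\infty$, we can truncate $y_j^2$ so that its mean exceeds $e^{2(m+2-\mu)}$. Hoeffding's inequality then gives the same bound for the second event. As $|\Psi_s|\le\Lambda$, part (a) follows.

*Proof of (b).* We perturb the flight within $\mathcal S$ without changing $\delta$, and show that the perturbation is correlated with the score $u_*$. We may assume $\operatorname{Var}T<\infty$.

*Step 1: the perturbation.* Take a Poisson process of points $(\tau,v)\in\mathbb R\times(0,\infty)$ with intensity $\varepsilon\,d\tau\,dv/v^2$. Each point produces two independent centered normal jumps, at times $\tau$ and $\tau+v$. Both have variance $w=bv^{2\delta}$, where $b>0$ will be chosen later.

The first jumps alone sum to a symmetric $\alpha$-stable Lévy motion, and so do the second jumps. Let $J_\varepsilon$ be the sum of these two motions, taken independent of the flight $Z$.

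The intensity is invariant under $(\tau,v)\mapsto(t+s\tau,sv)$, so $Z+J_\varepsilon$ satisfies (1) with the same $\delta$. Its $Y_1(0)$ has a bounded density and is a sum of three stable variables. Hence $Z+J_\varepsilon\in\mathcal S$.

*Step 2: its score.* Let $\gamma_w$ be the centered normal density of variance $w$, and put $q_w=(p*\gamma_w)/p-1$. For $|x|\ge1$, (9) gives

$$p*\gamma_w(x)\le\sup_{|y|\ge|x|/2}p(y)+\sup_{|y|\ge|x|/2}\gamma_w(y)\le C(1+w^{\alpha/2})\,p(x).$$

For $|x|\le1$ the same final bound follows from $p*\gamma_w\le\sup p$. For $w\le1$, the heat equation and $|p''|\le Cp$ improve this to $|q_w|\le Cw$. Under $p$ we have $Eq_w=0$ and $E|q_w|\le2$. With $w=bv^{2\delta}$, therefore,

$$\sup|q_w|\le C\min(v^{2\delta},v),\qquad Eq_w^2\le Cv. \tag{19}$$

Let $P(x)=\prod_{i=1}^Np(x_i)$, and let $P_\varepsilon$ be the density of the $N$ increments of $Z+J_\varepsilon$. The laws of the increment vector of $J_\varepsilon$ form a symmetric convolution semigroup in $\varepsilon$. Let $\mathcal A$ be its generator [21, Theorem 31.5].

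Sort the Poisson points according to whether their two jumps fall in the same sampling interval. This gives

$$\begin{aligned}\mathcal D:=\frac{\mathcal AP}P={}&\sum_i\left[2\int_0^\infty q_w(x_i)\frac{dv}{v^2}+\int_0^1(1-v)(q_{2w}-2q_w)(x_i)\frac{dv}{v^2}\right]\\&+\sum_{i<j}\int_0^\infty\big(1-|v-(j-i)|\big)_+\,q_w(x_i)q_w(x_j)\frac{dv}{v^2}.\end{aligned} \tag{20}$$

The first integral comes from adding an independent $\alpha$-stable variable. It is therefore a multiple of $u_\sigma$, and is bounded. The other integrals are bounded by (19), because $2\delta>1$.

Thus $|\mathcal AP|\le C_NP$ for a constant $C_N$, and consequently $|\partial_\varepsilon P_\varepsilon|\le C_NP_\varepsilon$. It follows that $(P_\varepsilon-P)/(\varepsilon P)$ is bounded for $\varepsilon\le1$ and tends pointwise to $\mathcal D$. Since $T$ has mean $\delta$ for every $\varepsilon$, dominated convergence gives $E[T\mathcal D]=0$ under $P$.

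The terms of (20) indexed by $i$ and by pairs $i<j$ are centered and mutually orthogonal under $P$. By (19), the pair term has $L^2$ norm at most $C/(j-i)$. Hence

$$E\mathcal D^2\le CN. \tag{21}$$

*Step 3: its correlation with $u_*$.* Put $\Sigma=\sum_iu_*(x_i)$, and define

$$h(w)=E[u_*q_w]=\int u_*\,(p*\gamma_w)\,dx,\qquad M(b)=\int_0^1(1-v)\,h(bv^{2\delta})\frac{dv}{v^2}.$$

Since $u_*$ is orthogonal to $u_\sigma$, (20) gives

$$E[\Sigma\mathcal D]=N\kappa(b),\qquad\kappa(b)=M(2b)-2M(b).$$

We claim that $\kappa(b)\ne0$ for some $b$. We have $h(w)=O(w)$ as $w\to0$. By (9), $h(w)=\frac12\alpha^2\ln w+O(1)$ as $w\to\infty$. With $z=b^{\alpha/2}$, a change of variable gives

$$M(b)=\int_0^z(z-y)\,h(y^{2\delta})\frac{dy}{y^2},\qquad\text{so}\qquad|M(b)|\le Cb^{\alpha/2}.$$

Suppose that $\kappa$ vanishes identically. Then $M(b)=2^{-j}M(2^jb)$ for all $j$, and the right side tends to zero because $\alpha<2$. Differentiating $M\equiv0$ twice in $z$ gives $h\equiv0$, which contradicts the growth of $h$. Fix $b$ with $\kappa=\kappa(b)\ne0$.

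*Step 4: the bound.* By (9), the likelihood ratio of the stable family is differentiable in $L^2(P)$. Unbiasedness within that family therefore gives $E[T\Sigma]=1$.

Put $\Delta=T-\delta-\Sigma/(NI_\alpha)$. Then $\Delta$ is orthogonal to $\Sigma$, and $E[\Delta\mathcal D]=-\kappa/I_\alpha$. By the Cauchy–Schwarz inequality and (21),

$$\operatorname{Var}T=\frac1{NI_\alpha}+E\Delta^2\ge\frac1{NI_\alpha}+\frac{\kappa^2}{CNI_\alpha^2}.$$

This proves (b). ∎

## IV. Conclusions

The bias of a diffusion entropy estimate need not be small for the scaling exponent to be unbiased. It only has to be the same at every scale. Windows with a matched pattern of points ensure this, and they also supply corrections of mean zero that can be tuned by the data.

The resulting estimator is exactly unbiased throughout $\mathcal S$ and ignores polynomial trends of the chosen degree. Segments of different lengths can thus be averaged or compared without a length-dependent bias. This unbiasedness costs no asymptotic precision for fBm. For every symmetric Lévy flight it necessarily raises the variance above the parametric bound by a constant factor.

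Theorem 1 and the lower bound in Theorem 3 hold at finite length, whereas Theorem 2 is asymptotic. We have not determined how close the variance is to its limit at $N\sim10^2$, and we do not claim that it is below the variance of BEDE at that length. The best constant for Lévy flights remains open. All results assume self-similarity down to the sampling interval, which has to be checked for a physiological record.
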